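\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\vp{\varepsilon}
\def\osc{\mathop{\rm osc}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\square$\medskip}

\title{\bf The Langevin equation of fixed-energy sandpiles: an absorbing-state phase transition\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\rho$ be the activity in the conserved directed percolation equation on $\Z^d$, $d\ge1$, the Langevin equation proposed for the Manna class of sandpiles. Let $\zeta$ be the conserved energy density, measured from its mean-field critical value. For all values of the coupling constants we find $0<\zeta_-\le\zeta_+<\infty$, independent of the initial activity, with the following properties. If $\zeta<\zeta_-$, then $\int_0^\infty\E\rho_x(t)dt<\infty$ and the system converges to an absorbing state. If $\zeta\ge\zeta_+$, then $\int_0^\infty\rho_x(t)dt=\infty$ almost surely and $\liminf_{t\to\infty}\E\rho_x(t)>0$. Thus there is a phase transition, and the noise moves it strictly above the mean-field value. We also show that this value is recovered in the weak noise limit. No comparison principle is used.\smallskip\\
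{\bf Key words and phrases:} conserved directed percolation, Manna class, self-organized criticality, absorbing-state phase transition, square-root noise.\smallskip\\
{\bf 2020 Mathematics Subject Classification:} 60K35; 60H10; 82C26.
\end{abstract}

\section{Introduction}

A sandpile with no driving and no sink conserves its energy, and its fate depends on the density. At low density the topplings should cease, leaving one of infinitely many absorbing states. At high density they should go on for ever. The borderline is believed to be the state towards which slowly driven piles, such as those of Bak, Tang and Wiesenfeld \cite{BTW} and Manna \cite{Ma}, organize themselves. Vespignani, Dickman, Mu\~noz and Zapperi \cite{V1,V2} (see also \cite{PV}) proposed to describe this transition by the Langevin equation
\begin{equation}\label{e1.1}
\begin{array}{l}
\partial_t\rho=D\Delta\rho-a_0\rho-b_0\rho^2+\gamma\phi\rho+\sigma_0\sqrt\rho\,\dot\beta,\\[1mm]
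\partial_t\phi=D'\Delta\rho.
\end{array}
\end{equation}
Here $\rho\ge0$ is the activity, $\phi$ is the energy, $\dot\beta$ is white noise, and $D,D',b_0,\gamma,\sigma_0$ are positive. Equation \eqref{e1.1} is known as {\it conserved directed percolation}, and it is the standard field theory for the Manna universality class. Its phase transition has been observed by numerical integration on lattices \cite{RMS}. To our knowledge, the existence of this transition has not been proved.

There are rigorous results for neighbouring models. For $\gamma=0$, \eqref{e1.1} is the equation of directed percolation, which is monotone in its initial datum. Its transition was established by Mueller and Tribe \cite{MT} on the line; see \cite{HW} for the lattice. For stochastic sandpiles with discrete particles, the absorbing phase was obtained in \cite{RS,ST} by means of the abelian property. Le Doussal and Wiese \cite{LW} found that, when $b_0D=\gamma D'$, the time integral of $\rho$ moves like an overdamped elastic interface in a quenched random force. For interfaces of this type, pinning is proved in \cite{DDS,DJS} and depinning in \cite{CDL,DS,BT}, under various assumptions on the force. For all other parameters the force in \cite{LW} contains a memory term. Those results then do not apply, and no comparison principle is known.

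In this paper we establish the transition for \eqref{e1.1} on $\Z^d$, for every $d\ge1$ and all values of the parameters. Theorem \ref{tA} gives an absorbing phase which extends strictly beyond the mean-field threshold $\gamma\phi=a_0$. Theorem \ref{tB} gives an active phase, which is reached from any positive initial activity. Theorem \ref{tC} locates the transition in the weak noise limit.

The absorbing phase comes from a balance for the mass of $\rho$ plus an elastic energy. The balance dissipates $\int\rho^2dt$, and the noise forces this quantity to be comparable with $\int\rho\,dt$. A mass balance is also used to make the activity integrable in time by Barbu and R\"ockner \cite{BR}, for a porous media model of self-organized criticality. For the active phase we bound the energy at a site, path by path, in terms of the activity and the recent noise there. We then count surfaces through their Laplacians, an idea from \cite{CDL,DS}, and we localize the count on connected sets, as for greedy lattice animals \cite{CGGK}. The time change and the decomposition \eqref{dec} below are those of \cite{LW}.

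\bigskip\noindent{\bf Notation.} We write $x\sim y$ for neighbours in $\Z^d$, and set
$$\Delta f_x=\sum_{y\sim x}(f_y-f_x),\qquad|\nabla f|_x^2=\sum_{i=1}^d(f_{x+e_i}-f_x)^2.$$
For a finite set $K\subset\Z^d$, $\partial K$ is the set of sites of $K$ with a neighbour outside $K$, and $\langle f\rangle_K=|K|^{-1}\sum_{x\in K}f_x$. The oscillation of a function $W$ on an interval $J$ is $\osc(W;J)$. The positive and negative parts of $s$ are $s^+$ and $s^-$. Unless stated otherwise, $C$ denotes a constant which depends only on $d$ and on the parameter $b$ below, and which may change from line to line.

\section{Hypotheses and the main results}

In \eqref{e1.1}, replace $t$ by $Dt$ and $\rho$ by $\gamma D'\rho/D^2$, and put $\psi=(\gamma\phi-a_0)/D$. On the lattice, with homogeneous initial data, we obtain
\begin{equation}\label{eq}
\begin{array}{l}
d\rho_x=(\Delta\rho_x+\psi_x\rho_x-b\rho_x^2)dt+\sigma\sqrt{\rho_x}\,d\beta_x,\\[1mm]
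d\psi_x=\Delta\rho_x\,dt,\\[1mm]
\rho_x(0)=r,\quad\psi_x(0)=\zeta,\qquad x\in\Z^d,
\end{array}
\end{equation}
where $b=b_0D/(\gamma D')$ and $\sigma^2=\sigma_0^2\gamma D'/D^3$. We assume throughout that

\medskip(H1) $d\ge1$, $b>0$ and $\sigma>0$;

\medskip(H2) $r>0$ and $\zeta\in\mathbb{R}$.

\medskip\noindent The special parameters of \cite{LW} correspond to $b=1$. Without noise, \eqref{eq} reduces to $\rho'=\zeta\rho-b\rho^2$, so the mean-field threshold is $\zeta=0$.

\begin{definition}{\rm
A {\it solution} is a family of continuous adapted processes $\rho_x\ge0$ and $\psi_x$, defined on a stochastic basis with independent Brownian motions $\beta_x$, such that \eqref{eq} holds, the law of $(\rho,\psi)$ is translation invariant, and $\int_0^T\E\rho_0(t)^2dt<\infty$ for all $T>0$.}
\end{definition}

\begin{proposition}\label{pE}
Equation \eqref{eq} has a solution.
\end{proposition}

The results below hold for every solution, so uniqueness is not needed. We define the {\it odometer} and the event of {\it absorption} by
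$$u_x(t)=\int_0^t\rho_x(s)ds,\qquad\A=\{u_x(\infty)<\infty\mbox{ for all }x\}.$$

\begin{theorem}\label{tA}
Let
$$\zeta_-=\frac{b\sigma^2}{8d+4(b+2)\sigma}.$$
If $\zeta<\zeta_-$, then
\begin{equation}\label{eA}
\int_0^\infty\E\rho_0(t)dt\le\frac{r+|r-\zeta|}{\zeta_--\zeta}.
\end{equation}
Moreover, almost surely, $\rho_x(t)\to0$ and $\psi_x(t)$ converges for every $x$, and $\E\psi_x(\infty)=\zeta$.
\end{theorem}

\begin{theorem}\label{tB}
There is $C_*=C_*(d,b)$ with the following property. If
$$\zeta\ge\zeta_+:=C_*\big(1+\sigma\sqrt{\log(2+\sigma)}\,\big),$$
then, for every $r>0$, almost surely $u_x(\infty)=\infty$ for all $x$, and
\begin{equation}\label{eB}
\frac\zeta{C_*}\le\liminf_{t\to\infty}\E\rho_0(t),\qquad
\limsup_{T\to\infty}\frac1T\int_0^T\E\rho_0(t)dt\le\frac\zeta b.
\end{equation}
\end{theorem}

For strong noise, $\zeta_-$ and $\zeta_+$ differ by a factor of order $\sqrt{\log\sigma}$. For weak noise, the gap between them is closed asymptotically by the next result.

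\begin{theorem}\label{tC}
For every $\vp\in(0,1)$ there are $\sigma_\vp,c_\vp>0$, depending only on $d$, $b$ and $\vp$, with the following property. If $\sigma\le\sigma_\vp$ and $\vp\le r\le\zeta\le1/\vp$, then almost surely $u_x(\infty)=\infty$ for all $x$, and $\E\rho_0(t)\ge c_\vp$ for all $t\ge0$.
\end{theorem}

For example, take $r=\zeta>0$, so that all the excess energy is active initially. Then the three theorems show that, for small $\sigma$, the change from absorption to sustained activity occurs within an interval $[\zeta_-,o(1)]$, with $\zeta_-\sim b\sigma^2/(8d)$.

Theorems \ref{tA}, \ref{tB} and \ref{tC} are proved in Sections 3, 4 and 5. Proposition \ref{pE} is proved at the end of Section 3.

\section{Proof of Theorem \ref{tA}}

We often omit $x$ and $t$ from the notation. Set
$$I_x=\sum_{y\sim x}u_y,\qquad M_x(t)=\int_0^t\sqrt{\rho_x}\,d\beta_x,$$
so that
\begin{equation}\label{psi}
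\psi=\zeta+\Delta u=\zeta+I-2du.
\end{equation}
The $M_x$ are orthogonal square integrable martingales with quadratic variations $u_x$. We enlarge the probability space by an independent family of Brownian motions and apply Knight's theorem \cite[Chapter V, \S1]{RY}. This gives independent standard Brownian motions $W_x$ such that
$$M_x(t)=W_x(u_x(t)),$$
and the law of $(\rho,\psi,W)$ is translation invariant.

The first equation in \eqref{eq} reads $d\rho=dI+(\psi-2d)du-b\rho\,du+\sigma dM$. Hence, for $s\le t$,
\begin{equation}\label{var}
\rho(t)=e^{-b(u(t)-u(s))}\rho(s)+\int_s^te^{-b(u(t)-u(\tau))}\big(dI+(\psi-2d)du\big)+\sigma N(s,t),
\end{equation}
where $N(s,t)=\int_s^te^{-b(u(t)-u(\tau))}dM(\tau)$. Integration by parts gives
$$N(s,t)=e^{-b(u(t)-u(s))}(M(t)-M(s))+\int_s^tbe^{-b(u(t)-u(\tau))}(M(t)-M(\tau))du(\tau).$$
This is a convex combination of increments of $M$. Thus, almost surely,
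\begin{equation}\label{osc}
|N_x(s,t)|\le\osc(W_x;[u_x(s),u_x(t)])\quad\mbox{for all }s\le t.
\end{equation}

\begin{lemma}\label{lD}
Almost surely, either $u_x(\infty)=\infty$ for all $x$, or $\A$ occurs. On $\A$, $\rho_x(t)\to0$ and $\psi_x(t)$ converges for every $x$.
\end{lemma}

\proof Suppose that $u_x(\infty)<\infty$. By \eqref{psi}, $\psi_x$ is bounded below. Then \eqref{var} and \eqref{osc} show that $\rho_x(t)-e^{-bu_x(\infty)}I_x(t)$ is bounded below. Since $\rho_x$ is integrable, $I_x(\infty)<\infty$. So finiteness passes to the neighbours of $x$, and hence to all sites.

On $\A$, both $\psi_x$ and $M_x$ converge. So does the right-hand side of
\begin{equation}\label{int}
\rho_x(t)+b\int_0^t\rho_x^2ds=r+\Delta u_x(t)+\int_0^t\psi_x\,du_x+\sigma M_x(t).
\end{equation}
Therefore $\int_0^\infty\rho_x^2ds<\infty$ and $\rho_x(t)$ converges. Its limit is zero, because $\rho_x$ is integrable.\qed

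Write $U(t)=\E u_0(t)$ and $R(t)=\int_0^t\E\rho_0^2ds$, and note that $\E u_0(t)^2\le tR(t)$.

\begin{lemma}\label{lE}
For all $t\ge0$,
\begin{equation}\label{en}
\E\rho_0(t)+\frac12\E|\nabla u(t)|_0^2+bR(t)=r+\zeta U(t).
\end{equation}
\end{lemma}

\proof Take expectations in \eqref{int}. We have $\E\Delta u_0=\E M_0=0$. By \eqref{psi} and translation invariance, for a.e.\ $s$,
$$\E[\psi_0\rho_0]=\zeta\E\rho_0-\sum_{i=1}^d\E[(u_{e_i}-u_0)(\rho_{e_i}-\rho_0)].$$
The time integral of the last sum is $\frac12\E|\nabla u(t)|_0^2$.\qed

In particular, $bR(t)\le r+|\zeta|\sqrt{tR(t)}$. Hence
\begin{equation}\label{up}
\limsup_{t\to\infty}\frac{R(t)}t\le\frac{\zeta^2}{b^2},\qquad\limsup_{t\to\infty}\frac{U(t)}t\le\frac{|\zeta|}b.
\end{equation}
So $u_0(T)/T$, $T\ge1$, is bounded in $L^2$, and it tends to zero on $\A$. It follows that
\begin{equation}\label{ces}
\frac1T\int_0^T\E[\rho_0(t);\A]dt\to0\quad\mbox{as }T\to\infty.
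\end{equation}

Next, $F=\rho-\psi$ satisfies $dF=(-F+(1-b)\rho)du+\sigma dM$. Solving this linear equation, we get
\begin{equation}\label{dec}
\psi=\rho+Q-\sigma Z,\qquad Q=(\zeta-r)e^{-u}+(b-1)A,
\end{equation}
where
$$A(t)=\int_0^te^{-(u(t)-u(s))}\rho(s)du(s),\qquad Z(t)=\int_0^te^{-(u(t)-u(s))}dM(s).$$
Note that $Z_x(t)=Y_x(u_x(t))$, where $Y_x(v)=\int_0^ve^{-(v-w)}dW_x(w)$ is an Ornstein--Uhlenbeck process. We have $dA=(\rho-A)du$, and $Z^2+2\int Z^2du-u$ is a local martingale. Therefore,
\begin{equation}\label{AZ}
\E\int_0^tA_0\,du_0\le R(t),\qquad\E\int_0^tZ_0^2\,du_0\le\frac12U(t).
\end{equation}

We now bound the dissipation $R$ from below. Let $g(s)=\sigma s-\sigma^2(1-e^{-s/\sigma})$. For $s\ge0$,
$$0\le g(s)\le\sigma s,\qquad0\le g'(s)\le\min(s,\sigma),\qquad g''(s)\ge1-s/\sigma.$$
Apply It\^o's formula to $g(\rho_0)$. Since $g'$ is bounded, the stochastic integral has mean zero. Using $g'(\rho)\Delta\rho\ge-2d\rho^2$ and $g'(\rho)b\rho^2\le b\sigma\rho^2$, we obtain
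\begin{equation}\label{ito}
\frac{\sigma^2}2U-\frac\sigma2R\le\sigma\E\rho_0(t)+(2d+b\sigma)R+\E\int_0^tg'(\rho_0)\psi_0^-du_0.
\end{equation}
By \eqref{dec}, $\psi^-\le|r-\zeta|e^{-u}+A+\sigma|Z|$. Moreover,
$$\sigma g'(\rho)|Z|\le\tfrac12\sigma^2Z^2+\tfrac12g'(\rho)^2\le\tfrac12\sigma^2Z^2+\tfrac12\sigma\rho.$$
So, by \eqref{AZ}, the last term in \eqref{ito} is at most $\sigma|r-\zeta|+\frac32\sigma R+\frac14\sigma^2U$. With $\Gamma=2d+(b+2)\sigma$, this yields
$$\frac{\sigma^2}4U\le\sigma\E\rho_0(t)+\sigma|r-\zeta|+\Gamma R.$$
Multiply by $b/\Gamma$ and use $b\sigma\le\Gamma$ and \eqref{en}. We find
$$\zeta_-U\le\E\rho_0(t)+bR+|r-\zeta|\le r+|r-\zeta|+\zeta U,$$
which proves \eqref{eA}. The convergence statements follow from Lemma \ref{lD}. Since $u_0(\infty)$ is integrable, $\psi(\infty)=\zeta+\Delta u(\infty)$ has mean $\zeta$. Theorem \ref{tA} is proved.

\bigskip\noindent{\bf Proof of Proposition \ref{pE}.} Consider \eqref{eq} on the torus $\Lambda=(\Z/L\Z)^d$, $L\ge3$, with $\rho$ replaced by $\rho^+$ in the coefficients. These are continuous, so a weak solution exists up to explosion. Since $\rho_x$ cannot decrease while it is negative, $\rho\ge0$. The process $\mathcal{H}=\sum_x(\rho_x+\frac12|\nabla u|_x^2)$ satisfies
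$$d\mathcal{H}=\sum_x(\zeta\rho_x-b\rho_x^2)dt+\sigma\sum_xdM_x.$$
Since $\zeta\rho-b\rho^2\le\zeta^2/(2b)-b\rho^2/2$, there is no explosion, and
$$\frac b{2|\Lambda|}\sum_x\int_0^T\E\rho_x^2dt\le r+\frac{\zeta^2T}{2b}.$$
Shift the solution by an independent uniform element of $\Lambda$ and extend it periodically. Its law is then translation invariant, and $\int_0^T\E\rho_0^2dt$ is bounded uniformly in $L$.

Hence $u_x(T)$ and $\sup_{[0,T]}|M_x|$ are bounded in probability, uniformly in $L$. By \eqref{psi} and \eqref{int}, so are $\sup_{[0,T]}|\psi_x|$ and $\sup_{[0,T]}\rho_x$, and therefore so are the coefficients at each site. Thus the laws of the paths are tight. Each coefficient is a continuous function of finitely many coordinates, so every limit point as $L\to\infty$ is a weak solution on $\Z^d$. It is translation invariant, and Fatou's lemma gives the moment condition.\qed

\section{Proof of Theorem \ref{tB}}

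In this section $\zeta\ge0$. Set
$$h=\frac1{1+b},\qquad n_x(t)=\lfloor u_x(t)/h\rfloor,\qquad S=1+\sigma\sqrt{\log(2+\sigma)},$$
and, for integers $k\ge0$,
$$\xi_x(k)=\osc\big(W_x;[(k-1)^+h,(k+1)h]\big).$$
We abbreviate $\xi_x(n_x(t))$ by $\xi_x$. The first lemma says that a site cannot hold much energy unless it is active or has just met a large fluctuation of the noise.

\begin{lemma}\label{lP}
Let $C_1=e(4d+1+b)$ and $\Theta_x=C_1(1+\rho_x+\sigma\xi_x)$. Almost surely, for all $x$ and $t$,
\begin{equation}\label{star}
h\Delta n_x\le\Theta_x-\zeta{\bf1}_{\{n_x\ge1\}},\qquad\psi_x\le\zeta+\Theta_x.
\end{equation}
\end{lemma}

\proof Suppose first that $u_x(t)\ge h$. Choose $s$ with $u_x(s)=u_x(t)-h$, and let $J=I_x(t)-I_x(s)$. By \eqref{psi}, $\psi_x\ge\psi_x(t)-J$ on $[s,t]$. Let $c=\int_0^he^{-bv}dv$. Then $h/e\le c\le h=1-bh\le e^{-bh}$. By \eqref{var} and \eqref{osc},
$$\rho_x(t)\ge e^{-bh}J+c\,(\psi_x(t)-J-2d)-\sigma\xi_x\ge c\,(\psi_x(t)-2d)-\sigma\xi_x.$$
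Thus $\psi_x\le2d+e(1+b)(\rho_x+\sigma\xi_x)$. Since $h\Delta n_x\le\Delta u_x+2dh=\psi_x-\zeta+2dh$, both inequalities follow.

If $u_x(t)<h$, then $\psi_x-2d\ge-4d$ on $[0,t]$. So \eqref{var} with $s=0$ gives $\rho_x\ge I_x/e-4d-\sigma\xi_x$, and hence $I_x\le\Theta_x$. It remains to note that $h\Delta n_x\le I_x$, because $n_x=0$, and that $\psi_x\le\zeta+I_x$.\qed

The surface $n$ depends on the noise, so $\xi_x(n_x)$ may be biased towards large values. We control this bias for all surfaces at once. For a finite set $K$ and $m:K\to\{0,1,\dots\}$, put
$$\ell(K,m)=\sum_{y\in K\setminus\partial K}\log(2+|\Delta m_y|)+\sum_{y\in\partial K}\log(2+m_y).$$

\begin{lemma}\label{lS}
Let the sequences $(\eta_y(k))_{k\ge0}$, $y\in\Z^d$, be independent, and suppose that $\E\exp(\alpha\eta_y(k)^2)\le2$ for some $\alpha>0$ and all $y,k$. Define
$$\Xi_x=\sum_{K\ni x}\sum_m(16de)^{-|K|}\exp\Big(-2\ell(K,m)+\alpha\sum_{y\in K}\eta_y(m_y)^2\Big),$$
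where $K$ runs over finite connected sets. Then $\E\Xi_x\le1$, and for all such $K$ and all $m$,
\begin{equation}\label{surf}
\alpha\sum_{y\in K}\eta_y(m_y)^2\le\log\Xi_x+|K|\log(16de)+2\ell(K,m).
\end{equation}
\end{lemma}

\proof By the maximum principle, $m$ is determined by its values on $\partial K$ and its Laplacian on $K\setminus\partial K$. Since $\sum_{k\in\Z}(2+|k|)^{-2}\le2$, we have $\sum_me^{-2\ell(K,m)}\le2^{|K|}$. By independence, the expectation of $\exp(\alpha\sum_K\eta_y(m_y)^2)$ is at most $2^{|K|}$. There are at most $(2de)^j$ connected sets of size $j$ containing $x$. Hence $\E\Xi_x\le\sum_{j\ge1}2^{-j}=1$. Inequality \eqref{surf} compares one term with the whole sum.\qed

Let $\E^*$ denote either $\E$ or, if $\P(\A)>0$, the conditional expectation given $\A$. In both cases the law of $(\rho,\psi,W)$ is translation invariant, and $\E^*\log\Xi_0<\infty$. Suppose that $\eta_y(k)$ is a function of $W_y$ which does not depend on $y$. Apply \eqref{surf} to $m=n(t)$ on a large cube, take $\E^*$ and divide by the volume. The boundary terms vanish in the limit, because $\E^*n_0<\infty$. We obtain
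\begin{equation}\label{avg}
\alpha\,\E^*\eta_0(n_0)^2\le\log(16de)+2\E^*\log(2+|\Delta n_0|).
\end{equation}
This applies to $\eta=\xi$ with an absolute constant $\alpha$.

\begin{lemma}\label{lA}
Let $\langle\cdot\rangle$ be either a spatial mean $\langle\cdot\rangle_K$ or the expectation $\E^*$ at the origin. Suppose that, for some $w\ge0$,
$$\langle\xi^2\rangle\le C\big(1+w+\langle\log(2+|\Delta n|)\rangle\big),\qquad\langle\Delta n\rangle\ge-2dw.$$
Then $\langle\Theta\rangle+\langle|\Delta n|\rangle\le C\big(S(1+w)+\langle\rho\rangle\big)$.
\end{lemma}

\proof All these quantities are finite. By \eqref{star},
$$\langle|\Delta n|\rangle=2\langle(\Delta n)^+\rangle-\langle\Delta n\rangle\le\frac2h\langle\Theta\rangle+2dw.$$
Let $\lambda=\sqrt{\log(2+\sigma)}$ and $L\ge1$. We use $\xi\le\lambda+\xi^2/\lambda$ and $\log(2+s)\le\log(2+L)+s/L$ to get
$$\langle\Theta\rangle\le C_1(1+\langle\rho\rangle+\sigma\lambda)+\frac{C\sigma}\lambda\Big(\log(2+L)+w+\frac{\langle\Theta\rangle}L\Big).$$
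Take for $L$ a large multiple of $1+\sigma$, so that the coefficient of $\langle\Theta\rangle$ on the right is at most $1/2$. Since $\log(2+L)\le C\lambda^2$ and $\lambda^2\ge\log2$, the claim follows.\qed

By \eqref{avg} and Lemma \ref{lA} with $w=0$,
\begin{equation}\label{theta}
\E^*\Theta_0+\E^*|\Delta n_0|\le C(S+\E^*\rho_0)\quad\mbox{for all }t\ge0.
\end{equation}

We can now show that $\P(\A)=0$ when $\zeta\ge C_*S$. We take $C_*\ge4d$, and increase it below. Let
$$\mathcal{I}_x=\Big\{\osc(W_x;[0,h])\le\min\Big(1,\frac r{2e\sigma}\Big)\Big\},$$
an event of positive probability. As long as $u_x\le h$, we have $\psi_x-2d\ge0$. So on $\mathcal{I}_x$, \eqref{var} and \eqref{osc} give $\rho_x\ge r/(2e)$ during that time. Thus
\begin{equation}\label{ign}
n_x(t)\ge1\quad\mbox{on }\mathcal{I}_x,\mbox{ for all }t\ge2eh/r.
\end{equation}
On $\mathcal{I}_x$, $\xi_x(k)$ is at most $1$ plus the oscillation of $W_x$ over the part of its interval which lies above $h$. The latter is independent of $\mathcal{I}_x$. Hence we can choose the absolute constant $\alpha$ so that Lemma \ref{lS} applies to $\eta=\xi$ also under $\P(\cdot\,|\,\mathcal{I}_x)$. Call $x$ {\it good} if $\mathcal{I}_x$ occurs and $\Xi_x\le2$. By Markov's inequality, this has probability $p\ge\P(\mathcal{I}_x)/2>0$.

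Fix $t\ge2eh/r$ and a cube $B$. Let $V=\{x:n_x(t)\ge1\}$, and let $\overline V$ be the union of $V$ and its neighbours. Consider a connected component $K$ of $\overline V\cap B$ which contains a good site, and put
$$w=\frac1{|K|}\sum_{x\in K\cap\partial B}n_x.$$
If $x\in K\cap V$ and $x\notin\partial B$, then all neighbours of $x$ lie in $K$. So $n$ vanishes on $\partial K\setminus\partial B$. Summing $\Delta n$ over $K$ leaves only the edges which exit $K$, and this gives $\langle\Delta n\rangle_K\ge-2dw$. Also,
$$\ell(K,n)\le|K|\big(1+w+\langle\log(2+|\Delta n|)\rangle_K\big).$$
By \eqref{surf} at the good site, Lemma \ref{lA} applies to $\langle\cdot\rangle_K$. Summing \eqref{star} over $K$, we get
$$\zeta|K\cap V|\le C\Big(S|K|+S\sum_{x\in K\cap\partial B}n_x+\sum_{x\in K}\rho_x\Big).$$
Every site of $K\setminus(V\cup\partial B)$ has a neighbour in $K\cap V$. Hence $|K|\le(2d+1)|K\cap V|+|K\cap\partial B|$. If $C_*$ is large enough, it follows that
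$$|K\cap V|\le\sum_{x\in K}\rho_x+\sum_{x\in K\cap\partial B}(1+n_x).$$
By \eqref{ign}, all good sites lie in $V$. Summing over the components, we obtain
$$\#\{x\in B:x\mbox{ is good}\}\le\sum_{x\in B}\rho_x(t)+\sum_{x\in\partial B}(1+n_x(t)).$$
The set of good sites is a translation covariant function of the i.i.d.\ family $W$. By the ergodic theorem, its density in $B$ tends to $p$ in $L^1$ as $B\uparrow\Z^d$. Multiply the last inequality by ${\bf1}_\A/|B|$, take expectations and pass to the limit. We get
$$p\,\P(\A)\le\E[\rho_0(t);\A]\quad\mbox{for all }t\ge2eh/r.$$
By \eqref{ces}, $\P(\A)=0$. By Lemma \ref{lD}, almost surely $u_x(\infty)=\infty$ for all $x$.

Finally, take expectations in \eqref{star}. Since $\E\Delta n_0=0$, \eqref{theta} gives
$$\zeta\,\P(n_0(t)\ge1)\le C(S+\E\rho_0(t)).$$
The probability on the left tends to $1$. After a further increase of $C_*$, this proves the first inequality in \eqref{eB}. The second is contained in \eqref{up}. Theorem \ref{tB} is proved.

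\section{Proof of Theorem \ref{tC}}

Let $\vp\le r\le\zeta\le1/\vp$. For $b\le1$ the memory term $Q$ in \eqref{dec} is at most $\zeta-r$. For $b>1$ we have $Q\ge0$, and an inactive site may store energy in $Q$ after a burst of activity. The next lemma shows that, where the noise is small, this cannot happen throughout a large cube.

\begin{lemma}\label{lQ}
Let $b>1$ and $\kappa\ge1$. There are a cube $B$ and numbers $H\ge1$ and $\delta\in(0,1)$, depending only on $d,b,\vp,\kappa$, such that the following holds almost surely for every $t$. If, for all $x\in B$,
$$Q_x(t)\le\kappa,\qquad\rho_x(t)\le\delta,\qquad\sigma|Y_x(v)|\le\delta\ \mbox{ for }(u_x(t)-H)^+\le v\le u_x(t),$$
then $\langle Q(t)\rangle_B\le\vp/2$.
\end{lemma}

\proof Choose $B$ so that at most $\vp|B|/32$ edges leave it, and let $a=\vp/(32b)$. Since $dQ=((b-1)\rho-Q)du$, we have
\begin{equation}\label{Q}
Q_x(t)\le e^{-(u_x(t)-u_x(s))}Q_x(s)+\vp/32\quad\mbox{if }\rho_x\le a\mbox{ on }[s,t].
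\end{equation}
Let $t_0$ be the first time at which $u_x\ge u_x(t)-H$ for all $x\in B$. On $B\times[t_0,t]$ we have $\sigma|Z|\le\delta$, and so $\psi\ge-1$ by \eqref{dec}. Also, $\psi(t)\le\kappa+2$ on $B$.

\medskip\noindent{\it Case 1: $\rho<a$ on $B\times[t_0,t]$.} Since $r>a$, we have $t_0>0$. So $v=u(t)-u(t_0)$, which is nonnegative on $\Z^d$, has maximum $H$ on $B$. For $x\in B$,
$$\Delta v_x=\psi_x(t)-\psi_x(t_0)\le\kappa+3,$$
and hence $v_y\le2dv_x+\kappa+3$ for $y\sim x$. Iterating along paths in $B$, we get $H\le C'(1+\min_Bv)$, where $C'$ depends only on $d$, $B$ and $\kappa$. Moreover,
$$Q_x(t_0)\le\psi_x(t_0)+1=\psi_x(t)-\Delta v_x+1\le\kappa+3+2dH.$$
By \eqref{Q}, $Q_x(t)\le e^{1-H/C'}(\kappa+3+2dH)+\vp/32$. We fix $H$ so large that this is at most $\vp/2$.

\medskip\noindent{\it Case 2: $\max_B\rho\ge a$ at some time in $[t_0,t]$.} Let $\tau$ be the last such time. We take $\delta<a$. Then $\tau<t$, $\rho\le a$ on $B\times[\tau,t]$, and $\rho_z(\tau)=a$ for some $z\in B$. The function
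$$f=\rho-\sigma Z+\delta=\psi-Q+\delta$$
is $C^1$ in time, with $f'=\Delta\rho+(Q-(b-1)\rho)\rho$. On $B\times[\tau,t]$ we have $\rho\le f\le\rho+2\delta$, and therefore
\begin{equation}\label{f}
f_x'\ge\sum_{y\in B,\ y\sim x}f_y-\Big(2d+\frac\vp{32}\Big)f_x+Q_x\rho_x-4d\delta.
\end{equation}
The first two terms on the right generate a sub-Markov semigroup on $B$. Its kernel $p_s$ is strictly positive for $s>0$, and $p_s(z,z)\ge e^{-(2d+1)s}$. Since $Q\ge0$,
\begin{equation}\label{ker}
f_x(\tau+s)\ge a\,p_s(x,z)-4d\delta s,\qquad x\in B,\ 0\le s\le t-\tau.
\end{equation}
Let $k=\min_{x,y}p_1(x,y)$, choose $T$ with $\log(6/k)\le T\vp/32$, and put
$$m=\frac a2\min\{p_s(x,y):x,y\in B,\ 1\le s\le T+1\}.$$
Now fix $\delta<a$ so small that
$$4d\delta(T+1)\le m,\qquad\frac{4d\delta}m\le\frac\vp{32},\qquad3\delta+4d\delta(T+1)<ae^{-(2d+1)(T+1)}.$$
Since $f_z(t)\le3\delta$, the third condition and \eqref{ker} force $t>\tau+T+1$. On $B\times[\tau+1,\tau+T+1]$ we then have $m\le f\le3a$ and $\rho\ge f/2$. At time $\tau+1$ we have $f\ge ak/2$.

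On this time interval, divide \eqref{f} by $f_x$ and average over $B$. Using $f_y/f_x+f_x/f_y\ge2$ on each edge inside $B$, we obtain
$$\frac d{ds}\langle\log f\rangle_B\ge\frac12\langle Q\rangle_B-\frac{3\vp}{32}.$$
The total increase of $\langle\log f\rangle_B$ over the interval is at most $\log(6/k)\le T\vp/32$. Hence $\langle Q(s)\rangle_B\le\vp/4$ at some time $s$ in the interval. By \eqref{Q}, $\langle Q(t)\rangle_B\le\vp/2$.\qed

We now prove Theorem \ref{tC}. From here on, constants may also depend on $\vp$. It suffices to show that, for small $\sigma$,
\begin{equation}\label{goal}
\E^*\rho_0(t)\ge c_\vp\quad\mbox{for all }t\ge0,
\end{equation}
for both choices of $\E^*$. Indeed, if $\P(\A)>0$, then \eqref{goal} contradicts \eqref{ces}. So $\P(\A)=0$, and Lemma \ref{lD} applies.

Fix $t$. We may assume that $\sigma\le1$ and $\E^*\rho_0(t)\le1$. Then $\E^*|\Delta n_0|\le C$ by \eqref{theta}. If $b>1$, take $B$, $H$ and $\delta$ from Lemma \ref{lQ} with $\kappa=1/\vp+3C_1+1$. If $b\le1$, take $H=1$. Put
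$$\eta_x(k)=\sup\{|Y_x(v)|:(kh-H)^+\le v\le(k+1)h\},\qquad\eta_x=\eta_x(n_x(t)).$$
The variables $\eta_x(k)$ have Gaussian tails, uniformly in $k$. So \eqref{avg} gives
$$\E^*\xi_0+\E^*\eta_0\le C.$$
Since $\E^*\psi_0=\zeta$ and $|Z_0|\le\eta_0$, \eqref{dec} yields
\begin{equation}\label{bal}
\zeta\le\E^*\rho_0+\E^*Q_0+C\sigma.
\end{equation}

If $b\le1$, then $Q\le\zeta-r$. Thus $\E^*\rho_0\ge\vp-C\sigma$, and \eqref{goal} follows.

Let $b>1$. By \eqref{dec} and \eqref{star},
\begin{equation}\label{Qb}
Q_x\le1/\vp+C_1(1+\rho_x+\sigma\xi_x)+\sigma\eta_x.
\end{equation}
Let $G$ be the event that $\rho_x\le\delta$, $\sigma\xi_x\le1$ and $\sigma\eta_x\le\delta$ for all $x\in B$. By Markov's inequality, $\E^*{\bf1}_{G^c}\le C(\E^*\rho_0+\sigma)$. On $G$, \eqref{Qb} gives $Q\le\kappa$ on $B$, so $\langle Q\rangle_B\le\vp/2$ by Lemma \ref{lQ}. Using \eqref{Qb} on $G^c$, we get
$$\E^*Q_0=\E^*\langle Q\rangle_B\le\vp/2+C(\E^*\rho_0+\sigma).$$
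Together with \eqref{bal} and $\zeta\ge\vp$, this gives $\vp/2\le C(\E^*\rho_0+\sigma)$. Hence \eqref{goal} holds for small $\sigma$, and Theorem \ref{tC} is proved.

\begin{remark}{\rm
Theorem \ref{tB} does not assert that the absorbing states are destroyed. Every configuration with $\rho\equiv0$ is stationary, whatever the value of $\zeta$. The theorem shows that, for $\zeta\ge\zeta_+$, an arbitrarily small homogeneous activity drives the system away from these states for ever.}
\end{remark}

\begin{remark}{\rm
We have not shown that, at fixed $\sigma$, a single critical density separates the two phases. We also make no claim about critical exponents, or about \eqref{e1.1} in continuous space.}
\end{remark}

\end{document}
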